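\documentclass[11pt,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{a4wide}
\usepackage{enumerate}
\usepackage{hyperref}

\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\curl}{curl}
\newcommand{\der}{\mathrm{d}}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\sphere}{{\mathbb{S}^{d-1}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\rel}{\mathrm{rel}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\title[A commutator proof of the Birman-Krein formula]{A commutator proof of the Birman-Krein formula for differential forms and electromagnetic scattering}
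\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Birman-Krein formula of Strohmaier and Waters for closed and co-closed forms on manifolds with a Euclidean end and rough obstacles. A commutator with the generator of dilations turns the regularised trace into the trace of a compactly supported operator, which is then evaluated by Green's formula. No information about the resolvent or the scattering matrix at low energy is needed.
\end{abstract}

\maketitle

\section{Introduction and main theorems}

Let $(X,g)$ be a complete, connected, oriented Riemannian manifold of dimension $d\geq 2$, and suppose that the complement of a compact set $K\subset X$ is isometric to $\{x\in\R^d : |x|>r_0\}$. The obstacle is an open set $\Omega$ with $\overline\Omega\subset K^\circ$, whose boundary need not be regular. We write $M=X\setminus\Omega$ and $M^\circ=X\setminus\overline\Omega$.

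The Birman-Krein formula expresses a regularised trace in terms of the scattering matrix; see \cite{Ya,DZ} for the general theory. Strohmaier and Waters proved it for the Hodge Laplacian in \cite{SW1}. In \cite{SW2} they obtained separate formulae for closed and for co-closed forms, and hence one for Maxwell's equations. Their argument integrates the spectral density over a large ball, and it controls the oscillating boundary terms by the low energy expansions of \cite{SW1}, estimates for Hankel functions and vector spherical harmonics. The purpose of this paper is to give a proof that needs none of these, and that uses no result from \cite{SW1,SW2}.

Fix a smooth Hermitian metric on $\Lambda^\bullet T^*X$ which is the Euclidean one outside $K$ and makes forms of different degree orthogonal. In dimension three it can encode a permittivity and a permeability. Let $\delta$ be the formal adjoint of $\der$. The operator $\Delta=\der\delta+\delta\der$ is elliptic, because exterior multiplication by a non-zero covector gives an exact sequence. For an open set $\mathcal O\subset X$ let $\overline\der$ be the closure of $\der$ on $C_0^\infty(\mathcal O)$. Then $D=\overline\der+\overline\der^*$ is self-adjoint, the relative Laplacian is $\Delta_{\mathcal O,\rel}=D^2$, and its bounded functions commute with $\overline\der$ and $\overline\der^*$ (see \cite{BL}). We abbreviate $\Delta_\rel=\Delta_{M^\circ,\rel}$ and $\Omega_K=K^\circ\setminus\overline\Omega$, and denote the Laplacian on forms on $\R^d$ by $\Delta_0$. The following hypothesis from \cite{SW2} is in force throughout.

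\begin{assumption}\label{ass}
For some $k\in\mathbb N$ the operator $(\Delta_{\Omega_K,\rel}+1)^{-k}$ is trace-class.
\end{assumption}

We say that $u$ is \emph{locally in the domain} if $\eta u\in\dom(\Delta_\rel)$ for all $\eta\in C_0^\infty(X)$ with $\der\eta=0$ near $\partial\Omega$. A form $\Phi\in C^\infty(\sphere,\Lambda^\bullet\C^d)$ is \emph{normal} if $\der r\wedge\Phi=0$ and \emph{tangential} if $\iota_{\der r}\Phi=0$. The next statement, proved in Section \ref{scatt}, defines the scattering matrix.

\begin{proposition}\label{defS}
For $\lambda>0$ and $\Phi\in C^\infty(\sphere,\Lambda^\bullet\C^d)$ there is a solution $E_\lambda(\Phi)$ of $(\Delta-\lambda^2)u=0$ which is locally in the domain and satisfies, for some smooth $\Psi$,
\begin{equation}\label{asym}
 u(r\theta)=r^{-\frac{d-1}{2}}\Big(\ee^{-\rmi\lambda r+\frac{\rmi\pi(d-1)}{4}}\Phi(\theta)+\ee^{\rmi\lambda r-\frac{\rmi\pi(d-1)}{4}}\Psi(\theta)\Big)+O\big(r^{-\frac{d+1}{2}}\big),\quad r\to\infty .
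\end{equation}
All such solutions have the same $\Psi$. Put $(S_\lambda\Phi)(\theta)=\Psi(-\theta)$. Then $S_\lambda-\mathrm{id}$ has a smooth kernel depending smoothly on $\lambda>0$, and $S_\lambda=S_{n,\lambda}\oplus S_{t,\lambda}$ with respect to the splitting into normal and tangential forms.
\end{proposition}

Let $P$ on $L^2(M^\circ)$ and $P_0$ on $L^2(\R^d)$ be multiplication by the indicator function of $\{|x|>r_0\}$; their ranges are identified. We write $\Tr_p$ for the trace on $p$-forms. For $Q=\delta\der$ we set $S_Q(\lambda)=S_{t,\lambda}$, and for $Q=\der\delta$ we set $S_Q(\lambda)=S_{n,\lambda}$.

\begin{theorem}\label{main}
Let $f\in C_0^\infty(\R)$ be even, let $0\le p\le d$ and let $Q$ be $\delta\der$ or $\der\delta$. Put $G=Qf(\Delta_\rel^{1/2})$ and $G_0=Qf(\Delta_0^{1/2})$. Then $(1-P)G(1-P)$, $(1-P_0)G_0(1-P_0)$ and $PGP-P_0G_0P_0$ are trace-class. If $\Delta_\rel$ has no positive eigenvalues, then
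\begin{multline}\label{BK}
 \Tr_p\big((1-P)G(1-P)\big)-\Tr_p\big((1-P_0)G_0(1-P_0)\big)+\Tr_p\big(PGP-P_0G_0P_0\big)\\
 =\frac1{2\pi\rmi}\int_0^\infty\lambda^2f(\lambda)\Tr_p\big(S_Q^*(\lambda)S_Q'(\lambda)\big)\,\der\lambda ,
\end{multline}
and the integral converges absolutely. In general the same holds with $\sum_j\mu_j^2f(\mu_j)$ added on the right. Here $\mu_j^2$ runs, with multiplicity, through the positive eigenvalues of $\Delta_\rel$ on co-closed $p$-forms if $Q=\delta\der$, and on closed $p$-forms if $Q=\der\delta$.
\end{theorem}

\begin{rem}
Formula \eqref{BK} is \cite[Theorem 1.3]{SW2}, where positive eigenvalues are excluded beforehand by an appeal to unique continuation. They are indeed absent if $M^\circ$ is connected and either the bundle metric is induced by $g$ or $d\le3$ (Proposition \ref{absent}). This covers all Maxwell systems. For general bundle metrics in high dimension, however, the unique continuation statement \cite[Proposition 2.3]{SW2} fails, and the extra sum is necessary (Proposition \ref{example}). Theorem \ref{main} thus gives \eqref{BK} in every case in which it is true, and corrects it in the others.
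\end{rem}

For Maxwell obstacle scattering take $X=\R^3$ with the Euclidean bundle metric, so that $\delta\der=\curl\curl$ on one-forms. Suppose that $M^\circ$ is connected and that $\Delta_{\Omega,\rel}$ has compact resolvent. Let $G_{\R^3}$ be the operator on $L^2(\R^3,\C^3)$ which equals $\curl\curl f(\Delta_{\mathcal O,\rel}^{1/2})$ on $L^2(\mathcal O)$ for $\mathcal O=M^\circ,\Omega$, and which vanishes on forms supported in $\partial\Omega$. We recover \cite[Theorem 1.5]{SW2}.

\begin{theorem}\label{maxwell}
For even $f\in C_0^\infty(\R)$ the operator $G_{\R^3}-\curl\curl f(\Delta_0^{1/2})$ is trace-class, with trace
$$
 \frac1{2\pi\rmi}\int_0^\infty\lambda^2f(\lambda)\Tr_1\big(S_{t,\lambda}^*S_{t,\lambda}'\big)\,\der\lambda+\sum_j\mu_j^2f(\mu_j),
$$
where now $\mu_j^2$ are the eigenvalues of $\Delta_{\Omega,\rel}$ on divergence-free one-forms.
\end{theorem}

The proof rests on the relation $[Q,A]=2Q$, where $A$ generates dilations of the Euclidean end. It shows that $Q$ is a commutator up to a compactly supported operator $W_Q$. The left hand side of \eqref{BK} therefore equals $\Tr_p(W_Qf(\Delta_\rel^{1/2}))$, and the expectation of $W_Q$ in a generalised eigenform is a matrix element of $-\rmi\lambda^2S_Q^*S_Q'$.

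The use of dilations in this subject is classical. It underlies Lavine's formula for the time delay (see Jensen \cite{Je} and Narnhofer \cite{Na}) and Robert's localised trace formulae for the scattering phase \cite{Ro1,Ro2}, which are the closest precedents for our argument. The point here is to take the commutator with $Q$ instead of $\Delta$. The Hodge projections, which are singular at zero energy, then never appear. The resolvent identity \eqref{vodev} is due to Vodev \cite{Vo}; see \cite{CD} for its use in black-box scattering. Lemma \ref{gamma} is in the spirit of Birman's local trace-class method \cite{Ya}, and differentiating Green's formula in $\lambda$ is the Maass-Selberg device, which is also used in \cite{SW2}.

Section \ref{scatt} derives the standard stationary theory in our setting, and Section \ref{proofs} contains the proof of the trace formula. Appendix \ref{app} concerns positive eigenvalues and plays no part in the proof of Theorem \ref{main}.

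\subsection{Notational convention}
Function spaces consist of complex forms, and inner products are linear in the first argument. The space $L^2_\loc(M)$ consists of the forms that are square integrable on all bounded subsets of $M^\circ$. Forms on $X\setminus K$ are regarded as $\Lambda^\bullet\C^d$-valued functions of $x=r\theta$. We fix $\chi\in C^\infty(X,[0,1])$ which vanishes near $K$ and equals one outside a compact set, and we also view it as a function on $\R^d$. The commutator
$$C=[\Delta,\chi]$$
is a formally skew-adjoint first order operator with coefficients in $C_0^\infty(X\setminus K)$.

\section{Stationary scattering theory and the spectral resolution}\label{scatt}

Write $R(z)=(\Delta_\rel-z)^{-1}$ and $R_0(z)=(\Delta_0-z)^{-1}$. We use the following classical facts about $\R^d$ (see for example \cite{Me}). The map $R_0(z):L^2_{\mathrm{comp}}\to H^2_\loc$ continues holomorphically from $\Im z>0$ to $-\frac\pi2<\arg z<\frac{3\pi}2$. For $h\in C_0^\infty$ the form $R_0(\lambda^2+\rmi0)h$ satisfies \eqref{asym} with $\Phi=0$ and $\Psi(\theta)=c_d\lambda^{\frac{d-3}2}\hat h(\lambda\theta)$, where $c_d$ is a constant. Finally, by Rellich's theorem, a square integrable solution of $(\Delta-\lambda^2)u=0$ in $\{|x|>r_0\}$ with $\lambda>0$ is zero.

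Assumption \ref{ass} enters only through the following lemma, which also applies to $\Delta_0$.

\begin{lemma}\label{local}
Every element of $\dom(\Delta_\rel)$ is locally in the domain. Let $\varphi\in C_0^\infty(\R)$, let $\zeta$ be a bounded function of compact support in $X$, and let $L$ be a differential operator with coefficients in $C_0^\infty(M^\circ)$. Then $L\varphi(\Delta_\rel)$, $\zeta\varphi(\Delta_\rel)$ and $\zeta Q\varphi(\Delta_\rel)$ are trace-class, and $\zeta R(\rmi)$ is compact.
\end{lemma}

\begin{proof}
Let $\eta\in C_0^\infty(X)$ with $\der\eta=0$ near $\partial\Omega$, and let $u\in\dom(\Delta_\rel)$. Multiplication by $\eta$ preserves $\dom(\overline\der)$ and $\dom(\overline\der^*)$. In $D(\eta u)=\eta Du+[D,\eta]u$ the last term is in $H^2$ by elliptic regularity, and it has compact support in $M^\circ$. Hence $\eta u\in\dom(\Delta_\rel)$. If $\supp\eta\subset K^\circ$, the same argument gives $\eta u\in\dom(\Delta_{\Omega_K,\rel})$.

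The operator $L\varphi(\Delta_\rel)$ is trace-class because it maps $L^2$ continuously to smooth forms supported in a fixed compact subset of $M^\circ$. Now let $\eta\in C_0^\infty(K^\circ)$ equal one near $\overline\Omega$, and let $u$ be in the range of $\varphi(\Delta_\rel)$. For every $j$ we have $\Delta^j(\eta u)-\eta\Delta^ju\in C_0^\infty(\Omega_K)$, so $\Delta^j(\eta u)\in\dom(\Delta_{\Omega_K,\rel})$. By the closed graph theorem $(\Delta_{\Omega_K,\rel}+1)^k\eta\varphi(\Delta_\rel)$ is bounded, so $\eta\varphi(\Delta_\rel)$ is trace-class. Since $\zeta(1-\eta)$ is supported away from $\overline\Omega$, the claim for $\zeta\varphi(\Delta_\rel)$ follows. Finally $\zeta Q\varphi(\Delta_\rel)=\zeta\varphi(\Delta_\rel)\,Q\psi(\Delta_\rel)$ if $\psi\in C_0^\infty(\R)$ equals one on $\supp\varphi$, and $\zeta R(\rmi)$ is a norm limit of operators of the form $\zeta\varphi(\Delta_\rel)$.
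\end{proof}

We need Green's formula once on each side of the cut-off.

\begin{lemma}\label{green}
Let $\kappa,\lambda>0$.
\begin{enumerate}[(i)]
\item If $u,v$ are locally in the domain, $\Delta u=\kappa^2u$ and $\Delta v=\lambda^2v$, then
$$\langle Cu,v\rangle=(\kappa^2-\lambda^2)\langle(1-\chi)u,v\rangle .$$
\item If $u,v$ are annihilated by $\Delta-\lambda^2$ near $\supp\chi$ and satisfy \eqref{asym} with smooth coefficients $(\Phi,\Psi)$ and $(\tilde\Phi,\tilde\Psi)$ respectively, then
$$\langle Cu,v\rangle=2\rmi\lambda\big(\langle\Phi,\tilde\Phi\rangle-\langle\Psi,\tilde\Psi\rangle\big).$$
\end{enumerate}
\end{lemma}

\begin{proof}
For (i) apply the symmetry of $\Delta_\rel$ to $(1-\chi)u$ and $\eta v$, where $\eta\in C_0^\infty(X)$ equals one near $\supp(1-\chi)$. For (ii) note that $\Delta-\lambda^2$ applied to the remainder in \eqref{asym} is $O(r^{-\frac{d+3}2})$. By interior estimates on unit balls, the gradient of the remainder is therefore $O(r^{-\frac{d+1}2})$. Since $Cu=(\Delta-\lambda^2)(\chi u)$, we have
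$\langle Cu,v\rangle=\int_{|x|=\rho}\big(\langle u,\partial_rv\rangle_x-\langle\partial_ru,v\rangle_x\big)$
for large $\rho$. Insert \eqref{asym} and let $\rho\to\infty$.
\end{proof}

By density of $C_0^\infty$, multiplication by $\chi$ maps $H^2(\R^d)$ into $\dom(\Delta_\rel)$, and $\Delta_\rel\chi-\chi\Delta_0=C$. For non-real $z$ the operator $J(z)=\chi-R(z)C$ is bounded, with adjoint $J(z)^*=\chi+CR(\bar z)$. We obtain
\begin{equation}\label{intertwine}
 R(z)\chi=J(z)R_0(z),\qquad \chi R(w)=R_0(w)J(\bar w)^* ,
\end{equation}
where the second identity is the adjoint of the first. Inserting $1=(1-\chi^2)+\chi^2$ into $R(z)-R(w)=(z-w)R(z)R(w)$ gives
\begin{equation}\label{vodev}
 R(z)-R(w)=(z-w)R(z)(1-\chi^2)R(w)+J(z)\big(R_0(z)-R_0(w)\big)J(\bar w)^* .
\end{equation}
This identity yields both the continuation of the resolvent and the spectral resolution.

\begin{lemma}\label{cont}
The map $R(z):L^2_{\mathrm{comp}}(M)\to L^2_\loc(M)$ continues meromorphically from $\Im z>0$ across $(0,\infty)$. Eigenforms with positive eigenvalue vanish outside $K$. If $h\in L^2_{\mathrm{comp}}(M)$ vanishes on $K$, then $R(z)h$ has no pole on $(0,\infty)$.
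\end{lemma}

\begin{proof}
Let $\zeta$ be the indicator function of a compact neighbourhood of $\supp(1-\chi)$. Put $w=\rmi$ and $N(z)=(R_0(z)-R_0(w))J(\bar w)^*\zeta$. As $J(\bar w)^*\zeta$ maps to forms with fixed compact support, $N(z):L^2\to H^2_\loc$ continues holomorphically. By \eqref{vodev},
$$
 \zeta R(z)\zeta\,\big(1+(w-z)(1-\chi^2)R(w)\zeta+CN(z)\big)=\zeta R(w)\zeta+\zeta\chi N(z).
$$
The bracket is the identity plus a compact operator that vanishes at $z=w$, so the analytic Fredholm theorem gives the continuation. For $z_0>0$ the operator $-\rmi\epsilon R(z_0+\rmi\epsilon)$ converges strongly to the projection $\Pi$ onto $\ker(\Delta_\rel-z_0)$ as $\epsilon\to0_+$. Hence the polar part at $z_0$ is $\zeta\Pi\zeta/(z_0-z)$. By Rellich's theorem the range of $\Pi$ consists of forms supported in $K$, so $\Pi h=0$.
\end{proof}

We can now define
$$
 e_\lambda(\Phi)(x)=\Big(\frac{\lambda}{2\pi}\Big)^{\frac{d-1}2}\int_\sphere\ee^{-\rmi\lambda x\cdot\omega}\Phi(\omega)\,\der\omega,\qquad
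 E_\lambda(\Phi)=\chi e_\lambda(\Phi)-R(\lambda^2+\rmi0)Ce_\lambda(\Phi).
$$
Then $(\Delta-\lambda^2)E_\lambda(\Phi)=0$. By Lemma \ref{cont} and elliptic regularity, $E_\lambda(\Phi)$ depends smoothly on $\lambda>0$ both in $L^2_\loc(M)$ and in $C^\infty(M^\circ)$. It is locally in the domain by Lemma \ref{local}, since $\Delta_\rel$ is closed.

\begin{lemma}\label{closed}
If $\Phi$ is normal then $\der E_\lambda(\Phi)=0$, and if $\Phi$ is tangential then $\delta E_\lambda(\Phi)=0$.
\end{lemma}

\begin{proof}
Let $T=\der$ in the first case and $T=\delta$ in the second, and put $e=e_\lambda(\Phi)$. Then $Te=0$, so $h=T(\chi e)$ lies in $C_0^\infty(X\setminus K)$ and $TCe=T(\Delta-\lambda^2)(\chi e)=(\Delta-\lambda^2)h$. Therefore
$$
 T\big(\chi e-R(z)Ce\big)=h-R(z)(\Delta-\lambda^2)h=(\lambda^2-z)R(z)h ,
$$
which tends to zero as $z\to\lambda^2+\rmi0$ by Lemma \ref{cont}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{defS}]
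By stationary phase $e_\lambda(\Phi)$ satisfies \eqref{asym} with $\Psi(\theta)=\Phi(-\theta)$. For $v=R(\lambda^2+\rmi0)Ce_\lambda(\Phi)$, the second identity in \eqref{intertwine} gives $\chi v=R_0(\lambda^2+\rmi0)h$ with $h=\chi Ce_\lambda(\Phi)+Cv\in C_0^\infty(\R^d)$. This proves \eqref{asym}. The form $h$ is a superposition of the corresponding forms for the plane waves $\ee^{-\rmi\lambda x\cdot\omega}$, and these depend smoothly on $(\lambda,\omega)$. This gives the assertion about the kernel of $S_\lambda-\mathrm{id}$. Both parts of Lemma \ref{green}, applied to the difference of two solutions paired with itself, show that $\Psi$ is unique. The splitting follows from Lemma \ref{closed} by differentiating \eqref{asym} once.
\end{proof}

Choose an orthonormal basis $(u_j)$ of the closed span of the eigenforms of degree $p$, with $\Delta_\rel u_j=\sigma_ju_j$. Choose also an orthonormal basis $(\Phi_\nu)$ of $L^2(\sphere,\Lambda^p\C^d)$ consisting of smooth forms, each of which is normal or tangential.

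\begin{proposition}\label{spectral}
For $\varphi\in C_0^\infty(\R)$ and every $p$-form $h\in C_0^\infty(M^\circ)$,
$$
 \langle\varphi(\Delta_\rel)h,h\rangle=\sum_j\varphi(\sigma_j)|\langle h,u_j\rangle|^2+\frac1{2\pi}\int_0^\infty\varphi(\lambda^2)\sum_\nu|\langle h,E_\lambda(\Phi_\nu)\rangle|^2\,\der\lambda .
$$
\end{proposition}

\begin{proof}
The point $0$ and the positive poles of $R(z)$ form a closed countable set, on which the spectral measure is given by the first sum. For $\lambda^2$ outside this set apply \eqref{vodev} with $z=\bar w=\lambda^2+\rmi\epsilon$, and let $\epsilon\to0_+$. The first term on the right contributes $2\rmi\epsilon\langle(1-\chi^2)R(\bar z)h,R(\bar z)h\rangle\to0$. The forms $J(z)^*h$ have fixed compact support and converge in $L^2$ to a form $h_\lambda$ with $\langle h_\lambda,e_\lambda(\Phi)\rangle=\langle h,E_\lambda(\Phi)\rangle$. These limits are locally uniform in $\lambda$. By Stone's formula the spectral density of $h$ at $\lambda$ thus equals the free spectral density of $h_\lambda$ at $\lambda$. By Plancherel's theorem in polar coordinates the latter is $\frac1{2\pi}\sum_\nu|\langle h_\lambda,e_\lambda(\Phi_\nu)\rangle|^2$.
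\end{proof}

\section{Proof of the main theorems}\label{proofs}

We may assume that $f$ is real. Since $f$ is even, Whitney's theorem gives $f(\lambda)=\varphi(\lambda^2)$ with a real $\varphi\in C_0^\infty(\R)$.

\begin{lemma}\label{gamma}
Put $\Gamma_\varphi=\chi\varphi(\Delta_\rel)\chi-\varphi(\Delta_0)$. Then $(\Delta_0+1)\Gamma_\varphi$ is trace-class on $L^2(\R^d)$.
\end{lemma}

\begin{proof}
Let $Y_\varphi=\varphi(\Delta_\rel)\chi-\chi\varphi(\Delta_0)$ and let $\psi\in C_0^\infty(\R)$. On $H^2(\R^d)$ we have Duhamel's formula
$$
 \ee^{\rmi t\Delta_\rel}\chi-\chi\ee^{\rmi t\Delta_0}=\rmi\int_0^t\ee^{\rmi s\Delta_\rel}\,C\,\ee^{\rmi(t-s)\Delta_0}\,\der s .
$$
By Lemma \ref{local}, $\psi(\Delta_\rel)C$ and $C\psi(\Delta_0)$ are trace-class. Multiplying by $\psi(\Delta_\rel)$ on the left, or by $\psi(\Delta_0)$ on the right, therefore gives an operator of trace norm $O(|t|)$. Integration against $\hat\varphi(t)$ shows that $\psi(\Delta_\rel)Y_\varphi$ and $Y_\varphi\psi(\Delta_0)$ are trace-class for all $\varphi,\psi\in C_0^\infty(\R)$. If $\psi=1$ on $\supp\varphi$, then
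$Y_\varphi=\psi(\Delta_\rel)Y_\varphi+Y_\psi\varphi(\Delta_0)$.
So $Y_\varphi$ is trace-class, and hence so is $\Gamma_\varphi=\chi Y_\varphi+(\chi^2-1)\varphi(\Delta_0)$. Finally $(\Delta_0+1)\Gamma_\varphi=\Gamma_{\varphi_1}+C\varphi(\Delta_\rel)\chi$ with $\varphi_1(s)=(s+1)\varphi(s)$.
\end{proof}

The trace-class assertions of Theorem \ref{main} follow at once. For the first two operators this is Lemma \ref{local}. The operator $\chi G\chi-G_0=Q\Gamma_\varphi-[Q,\chi]\varphi(\Delta_\rel)\chi$ is trace-class by Lemma \ref{gamma}. It differs from $PGP-P_0G_0P_0$ by a trace-class operator, because $P-\chi$ and $1-P_0$ have compact support and $G$, $G_0$ are self-adjoint.

We now introduce the operator $A=x\cdot\nabla+\frac{d-1}2$, acting componentwise on $X\setminus K$ or on $\R^d$. There $\der$ and $\delta$ are homogeneous of order one with constant coefficients, so
$$
 [\der,A]=\der,\qquad[\delta,A]=\delta,\qquad[Q,A]=2Q .
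$$
Define the compactly supported differential operator
$$
 W_Q=Q-\tfrac12[Q,\chi A]=(1-\chi)Q-\tfrac12[Q,\chi]A .
$$
By Lemma \ref{local}, $W_Q\varphi(\Delta_\rel)$ is trace-class.

\begin{proposition}\label{localise}
The left hand side of \eqref{BK} equals $\Tr_p\big(W_Q\varphi(\Delta_\rel)\big)$.
\end{proposition}

\begin{proof}
Let $L$ be a degree-preserving differential operator with coefficients in $C_0^\infty(M^\circ)$, and let $\psi\in C_0^\infty(\R)$ equal one on $\supp\varphi$. Since $Q$ commutes with $\psi(\Delta_\rel)$ and $\varphi(\Delta_\rel)$, cyclicity of the trace gives
$$
 \Tr_p\big(QL\varphi(\Delta_\rel)\big)=\Tr_p\big(Q\psi(\Delta_\rel)\,L\varphi(\Delta_\rel)\big)=\Tr_p\big(LQ\varphi(\Delta_\rel)\big).
$$
Thus $\Tr_p([Q,L]\varphi(\Delta_\rel))=0$, and the same holds for $\Delta_0$.

For $\rho\geq1$ put $\chi_\rho(x)=\chi(x/\rho)$ and $W^\rho=(1-\chi_\rho)Q-\frac12[Q,\chi_\rho]A$. On $M^\circ$ we have $W^\rho-W_Q=\frac12[Q,(\chi-\chi_\rho)A]$, and on $\R^d$ we have $W^\rho=\frac12[Q,(1-\chi_\rho)A]$. Both are commutators of the type just considered. Hence, once $\rho$ is so large that $\chi=1$ near $\supp\chi_\rho$,
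\begin{align*}
 \Tr_p\big(W_Q\varphi(\Delta_\rel)\big)&=\Tr_p\big(W^\rho\varphi(\Delta_\rel)\big)-\Tr_p\big(W^\rho\varphi(\Delta_0)\big)\\
 &=\Tr_p\big((1-\chi_\rho)G\big)-\Tr_p\big((1-\chi_\rho)G_0\big)-\tfrac12\Tr_p\big([Q,\chi_\rho]A\,\Gamma_\varphi\big).
\end{align*}
The first two terms add up to the left hand side of \eqref{BK} minus $\Tr_p(\chi_\rho(PGP-P_0G_0P_0))$. This correction tends to zero as $\rho\to\infty$, because $\chi_\rho\to0$ strongly. The second order operator $[Q,\chi_\rho]A$ has uniformly bounded coefficients supported in $\{|x|\geq\rho r_0\}$. Therefore $[Q,\chi_\rho]A(\Delta_0+1)^{-1}\to0$ strongly, and the third term tends to zero by Lemma \ref{gamma}.
\end{proof}

It remains to evaluate $W_Q$ on the eigenforms. Put $W_\Delta=W_{\delta\der}+W_{\der\delta}=(1-\chi)\Delta-\frac12CA$.

\begin{proposition}\label{delay}
Let $u\in C^\infty(M^\circ)$. If $\der u=0$ then $\langle W_{\delta\der}u,u\rangle=0$, and if $\delta u=0$ then $\langle W_{\der\delta}u,u\rangle=0$. Moreover, for all $\lambda>0$ and all smooth $\Phi$,
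\begin{equation}\label{EW}
 \langle W_\Delta E_\lambda(\Phi),E_\lambda(\Phi)\rangle=-\rmi\lambda^2\langle S_\lambda^*S_\lambda'\Phi,\Phi\rangle .
\end{equation}
\end{proposition}

\begin{proof}
If $\der u=0$, then $\der Au=0$ on $X\setminus K$, so $h=\der(\chi Au)$ lies in $C_0^\infty(M^\circ)$. Since $W_{\delta\der}u=-\frac12\delta h$, we get $\langle W_{\delta\der}u,u\rangle=-\frac12\langle h,\der u\rangle=0$. The second claim follows by exchanging $\der$ and $\delta$.

Write $E_\lambda=E_\lambda(\Phi)$ and $E_\lambda'=\partial_\lambda E_\lambda$. Apply Lemma \ref{green}(i) to $E_\kappa$ and $E_\lambda$, and differentiate at $\kappa=\lambda$. This gives
\begin{equation}\label{inner}
 \langle C\lambda E_\lambda',E_\lambda\rangle=2\lambda^2\langle(1-\chi)E_\lambda,E_\lambda\rangle .
\end{equation}
For $s$ close to one, the rescaled form $v_s(x)=s^{-\frac{d-1}2}E_{s\lambda}(x/s)$ is defined near $\supp\chi$ and is annihilated by $\Delta-\lambda^2$. It satisfies \eqref{asym} with coefficients $\Phi(\theta)$ and $(S_{s\lambda}\Phi)(-\theta)$. By Lemma \ref{green}(ii),
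$$\langle Cv_s,E_\lambda\rangle=2\rmi\lambda\big(\|\Phi\|^2-\langle S_{s\lambda}\Phi,S_\lambda\Phi\rangle\big).$$
The left hand side is an integral over a fixed compact set. We may therefore differentiate at $s=1$ and obtain
\begin{equation}\label{outer}
 \langle C(\lambda E_\lambda'-AE_\lambda),E_\lambda\rangle=-2\rmi\lambda^2\langle S_\lambda'\Phi,S_\lambda\Phi\rangle .
\end{equation}
Substituting \eqref{inner} into \eqref{outer} gives \eqref{EW}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Every real $\varphi\in C_0^\infty(\R)$ is a difference of two squares of such functions, so we may assume that $\varphi=\psi^2$. Let $\zeta\in C_0^\infty(X,\R)$ equal one on $\supp(1-\chi)$, and let $B=W_Q+c\zeta$ with $c\in\C$. Choose an orthonormal basis $(h_i)$ of the square integrable $p$-forms with $h_i\in C_0^\infty(M^\circ)$. Apply Proposition \ref{spectral} to $h=B^*h_i$, where $B^*$ is the formal adjoint, and sum over $i$. All terms are non-negative, so the Hilbert-Schmidt norm on $p$-forms is given by
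$$
 \|B\psi(\Delta_\rel)\|_{\mathrm{HS}}^2=\sum_j\varphi(\sigma_j)\|Bu_j\|^2+\frac1{2\pi}\int_0^\infty\varphi(\lambda^2)\sum_\nu\|BE_\lambda(\Phi_\nu)\|^2\,\der\lambda .
$$
It is finite by Lemma \ref{local}. Since $\zeta W_Q=W_Q$, polarisation yields the absolutely convergent expansion
$$
 \Tr_p\big(W_Q\varphi(\Delta_\rel)\big)=\sum_j\varphi(\sigma_j)\langle W_Qu_j,u_j\rangle+\frac1{2\pi}\int_0^\infty\varphi(\lambda^2)\sum_\nu\langle W_QE_\lambda(\Phi_\nu),E_\lambda(\Phi_\nu)\rangle\,\der\lambda .
$$

Let $Q=\delta\der$; the other case is symmetric. We use Lemma \ref{closed} and Proposition \ref{delay}. If $\Phi_\nu$ is normal, then $E_\lambda(\Phi_\nu)$ is closed and its term vanishes. If $\Phi_\nu$ is tangential, then $E_\lambda(\Phi_\nu)$ is co-closed, so $W_Q$ may be replaced by $W_\Delta$ and \eqref{EW} applies. The sum over $\nu$ therefore equals $-\rmi\lambda^2\Tr_p(S_{t,\lambda}^*S_{t,\lambda}')$.

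If $\sigma_j=0$, then $u_j$ is closed and its term vanishes. If $\sigma_j>0$, then $u_j$ is supported in $K$ and $W_Qu_j=Qu_j$. Each positive eigenspace is the orthogonal sum of its closed and co-closed parts, so these terms add up to $\sum_j\mu_j^2f(\mu_j)$. Proposition \ref{localise} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{maxwell}]
By Lemma \ref{local} the operator $G-PGP$ is trace-class, with the same trace as $(1-P)G(1-P)$, and likewise for $G_0$. If $G$ is extended by zero to $L^2(\R^3)$, it follows that $G-G_0$ is trace-class and that its trace is the left hand side of \eqref{BK}. There are no positive eigenvalues in $M^\circ$, by Rellich's theorem and the analyticity of Euclidean eigenforms. The summand on $L^2(\Omega)$ has finite rank and trace $\sum_j\mu_j^2f(\mu_j)$.
\end{proof}

\appendix

\section{Positive eigenvalues}\label{app}

By Lemma \ref{cont}, the absence of positive eigenvalues is a question of unique continuation. The first proposition collects known cases.

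\begin{proposition}\label{absent}
Suppose that $M^\circ$ is connected. If the bundle metric is induced by $g$, or if $d\le3$, then $\Delta_\rel$ has no positive eigenvalues.
\end{proposition}

\begin{proof}
Weak unique continuation holds for second order systems whose principal part is diagonal with smooth, real, elliptic entries. Indeed, the Carleman estimates for the entries hold with a common weight \cite[Chapter VIII]{Ho1} and can be added. This covers the induced metric, for which the principal symbol of $\Delta$ is scalar.

Let $d\le3$, and let $u$ be an eigenform of pure degree with eigenvalue $\lambda^2>0$. Replacing $u$ by $\delta u$ if the latter is non-zero, we may assume that $\delta u=0$. If $u$ has degree $0$, or if $\der u$ has degree $d$, then that form solves a scalar equation with real principal symbol. Otherwise $d=3$ and $u$ is a one-form. In coordinates $\curl u=\mu v$ and $\curl v=\lambda^2\epsilon u$, with smooth positive Hermitian matrices $\epsilon,\mu$ and some $v$. As observed by Leis \cite{Le}, the expression
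$$
 \epsilon^{jk}\partial_j\partial_ku_i=\epsilon^{jk}\partial_i\partial_ju_k+\epsilon^{jk}\partial_j(\partial_ku_i-\partial_iu_k)
$$
is of first order in $(u,v)$, because $\operatorname{div}(\epsilon u)=0$. The same holds for $\mu^{jk}\partial_j\partial_kv_i$. Thus $(u,v)$ solves a system of the above type.
\end{proof}

\begin{proposition}\label{example}
For some $d$ there are a Riemannian metric and a bundle metric on $X=\R^d$, both Euclidean near infinity, for which $\delta\der u=\lambda^2u$ has a solution $u\in C_0^\infty(X,T^*X)\setminus\{0\}$ with $\lambda>0$.
\end{proposition}

With $\Omega=\emptyset$ and $K$ a large ball, Assumption \ref{ass} holds for this example, and $u$ is a co-closed eigenform. So the additional sum in Theorem \ref{main} cannot be omitted in general.

\begin{proof}
We use two published results. By Pli\'s \cite{Pl} (see also \cite[Section 13.6]{Ho2}) there are a fourth order elliptic operator $\mathcal P$ on $\R^3$ with smooth complex coefficients and a non-zero $w\in C_0^\infty(\R^3)$ with $\mathcal Pw=0$. By Quillen \cite{Qu} (see also \cite{CDA}), if a polynomial $F(\xi,\bar\xi)$ of bidegree $(4,4)$ is positive on $\C^3\setminus\{0\}$, then the coefficient matrix of $|\xi|^{2N}F$ is positive definite for some $N$. This property is open in $F$ and persists as $N$ increases, so one $N$ works for a compact family.

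Let $\mathcal B$ be an open ball containing $\supp w$, and let $a_y(\partial)$ be the principal part of $\mathcal P$ at $y\in\overline{\mathcal B}$. The polynomial $F_y=|a_y(\xi)|^2+|\xi|^4(|\xi|^4-|\xi\cdot\xi|^2)$ is positive for $\xi\neq0$, since the non-negative bracket vanishes only on complex multiples of real vectors. Choose $N$ for this family and put $n=N+4$. For $Z\in(\C^3)^{\otimes n}$ let $a_y\lrcorner Z$ be the contraction of four indices of $Z$ with the coefficients of $a_y$, and put
$$
 \mathcal N(Z)=\sum_{i,j,I}\big(Z_{jiI}\overline{Z_{ijI}}-Z_{iiI}\overline{Z_{jjI}}\big),
$$
where $I$ runs over the remaining $n-2$ indices. The Hermitian form $|a_y\lrcorner Z|^2+\mathcal N(Z)$ takes the value $|\xi|^{2N}F_y$ at $Z=\xi^{\otimes n}$. It is therefore positive definite on symmetric tensors.

Consider functions $U=(U_0,\dots,U_{n-1})$ on $\mathcal B$, where $U_k$ has values in $(\C^3)^{\otimes k}$. Write $\nabla^N\mathcal Pw=a_y\lrcorner\nabla^nw+\ell_y(w,\dots,\nabla^{n-1}w)$ with $\ell_y$ linear, and define a Hermitian form on the one-jets $j^1U=(U,\nabla U)$ by
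\begin{multline*}
 q_y(j^1U)=\sum_{k=0}^{n-2}|\nabla U_k-U_{k+1}|^2+\kappa\,|(1-\mathrm{Sym})\nabla U_{n-1}|^2+|a_y\lrcorner\nabla U_{n-1}+\ell_y(U)|^2\\
 +\mathcal N(\nabla U_{n-1})+\lambda^2|U|^2 .
\end{multline*}
For large $\kappa$ the part quadratic in $\nabla U$ is positive definite for all $y\in\overline{\mathcal B}$. Then $q_y$ is positive definite for large $\lambda$. Now take $U_k=\nabla^kw$. The expressions squared in the first line vanish, and the polarisation of $\mathcal N$ integrates to zero by two integrations by parts. So for every smooth $V$
\begin{equation}\label{weak}
 \int_{\mathcal B}q_y(j^1U,j^1V)\,\der y=\lambda^2\int_{\mathcal B}\langle U,V\rangle\,\der y .
\end{equation}

Let $U^1,\dots,U^m$ be the scalar components of $U$ and put $d=m+4$. Embed $\mathcal B\times\mathbb T^{m+1}$, with coordinates $(y,\theta_0,\dots,\theta_m)$, as an open subset of $\R^d$. Near $\supp w\times\mathbb T^{m+1}$ let $g$ be the flat product metric. There we use the induced bundle metric, except on the span of the forms $\der y_i\wedge\der\theta_b$ and $\rmi\,\der\theta_0\wedge\der\theta_b$ with $1\le b\le m$. On this span we use $q_y$, identifying the coefficients with $\partial_iU^b$ and $U^b$, and we keep it orthogonal to the other coordinate two-forms. Extend both metrics to $\R^d$ so that they are Euclidean near infinity.

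Set $u=\ee^{\rmi\theta_0}\sum_bU^b\,\der\theta_b$. For a smooth one-form $v$ let $V^b(y)$ be the integral of $\ee^{-\rmi\theta_0}v(\partial_{\theta_b})$ over the torus. Derivatives in $\theta_1,\dots,\theta_m$ integrate to zero, so the two sides of \eqref{weak} are $\langle\der u,\der v\rangle$ and $\lambda^2\langle u,v\rangle$. Hence $\delta\der u=\lambda^2u$.
\end{proof}

\end{document}
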